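\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bW}{\mathbf W}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\sv}{\mathsf v}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
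\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Semilinear rough PDE systems with jumps:\\ all L\'evy drivers and a sharp non-explosion criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Becherer, Friz and Sun constructed robust viscosity solutions for semilinear parabolic systems driven by discontinuous paths of finite $q$-variation, $q<2$. We determine exactly to which drivers this theory extends. Let $\bW$ be a weakly geometric $p$-rough path with Marcus jumps, for any $p\ge1$. All such systems with a sufficiently smooth noise coefficient are globally well posed for $\bW$ if and only if
\[
 \liminf_{n\to\infty}\frac1{\sqrt n}\sum_{j=1}^n|\bW_{t_{j-1}}-\bW_{t_j}|=0
 \qquad\text{for every sequence } t_0>t_1>\cdots .
\]
The condition holds almost surely for every semimartingale. We thus obtain pathwise solutions, which are Markov processes, for all L\'evy drivers. Whenever the condition fails, we construct a system with bounded coefficients whose solution explodes in finite time; two components suffice if $p<4$. Scalar and diagonal equations are well posed for every driver. The same criterion decides the a priori $L^\infty$ bound on which the theory of multidimensional rough BSDEs has been conditional.
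\end{abstract}

\section{Introduction}

Let $\bW$ be a deterministic c\`agl\`ad rough path over $\R^e$ of finite $p$-variation. We consider the system of rough PDEs (RPDEs)
\begin{equation}\label{RPDE}
 du_i+\bigl(\mathcal L_tu_i+f_i(t,x,u,\sigma^\top\nabla_xu_i)\bigr)\,dt+h_i(t,x,u)\diamond d\bW=0,
 \quad u(T,\cdot)=\xi,\quad 1\le i\le k,
\end{equation}
on $[0,T]\times\R^d$. The operator $\mathcal L_t=\frac12\operatorname{tr}(\sigma\sigma^\top\nabla_x^2)+b\cdot\nabla_x$ may be degenerate. The symbol $\diamond$ stands for the Marcus jump rule
\begin{equation}\label{marcus}
 u(t,x)=\varphi\bigl(-h(t,x,\cdot)\Delta W_t,\,u(t+,x),\,0\bigr),
\end{equation}
where $W$ is the first level of $\bW$, $\Delta W_t=W_{t+}-W_t$, and $\varphi(V,y,\cdot)$ is the integral curve of $V$ which passes through $y$ at time $1$.

A robust viscosity solution is obtained by extending the classical solution map continuously from smooth to rough drivers. Becherer, Friz and Sun \cite[Theorem~3.7]{BFS26} prove that this extension exists for $p<2$. They show that it is bounded, has the flow property, and is represented by the rough backward SDEs (BSDEs) of \cite{BS26}. The restriction $p<2$ excludes every L\'evy process with a Gaussian part, and also pure jump processes of Blumenthal--Getoor index $2$.

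For $p\ge2$, systems present a difficulty even when there are no jumps. Diehl and Friz \cite{DF12} treat scalar equations. Liang and Tang \cite{LT25} treat systems for $p<3$ if the data are small or if $h$ is diagonal or affine. The intrinsic theory of Friz, Song, Zhang and Zhang \cite{FSZZ26} takes its $L^\infty$ bound from the scalar comparison theorem, and applies to systems once such a bound is available; see also \cite[Remark~3.17]{FHTZ26}. The semigroup approach of \cite{BGL26} allows forward jumps, and gives local solutions for $p\in[2,3)$. For a Brownian driver there are probabilistic solutions \cite{PP94} and Wong--Zakai limits in $L^2$ \cite{HMZ15}, but these do not give continuity in the driver.

We show that the $L^\infty$ bound is false in general, and we identify the drivers for which it is true. They are those with
\begin{equation}\label{Q}\tag{Q}
 \liminf_{n\to\infty}\frac1{\sqrt n}\sum_{j=1}^n|\bW_{t_{j-1}}-\bW_{t_j}|=0
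 \qquad\text{for every sequence } T\ge t_0>t_1>\cdots\ge0,
\end{equation}
where $|\cdot|$ is the Euclidean norm of the truncated tensor algebra. Under \eqref{Q}, Theorem~\ref{main} gives the conclusions of \cite[Theorem~3.7]{BFS26} for every $p$ and $k$. If \eqref{Q} fails, Theorem~\ref{blowup} provides a system which explodes. By Theorem~\ref{random}, every semimartingale satisfies \eqref{Q}, and fractional Brownian motion does so exactly when its Hurst parameter is at least $1/2$. The next example shows how narrowly Brownian motion avoids explosion.

\begin{example}\label{example}
Let $e=1$, $\gamma>1/2$ and $t_j=T\log^{1-2\gamma}(j+3)$. Put $W_0=0$ and $W_{t_j}=(-1)^j(j+1)^{-1/2}$. Let $W$ be linear between these times and constant after $t_0$. This path has modulus of continuity $O(\sqrt\delta\log^\gamma(1/\delta))$, so it has finite $q$-variation for every $q>2$. It violates \eqref{Q}, and therefore some system of two equations driven by it explodes. On the other hand, \eqref{Q} holds for every scalar path of finite $2$-variation, and for every scalar path with L\'evy's modulus $O(\sqrt\delta\log^{1/2}(1/\delta))$.
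\end{example}

We outline the proofs. Following \cite{BM01,DF12}, we remove the rough term by a flow transformation. Where the flow is $\eps$-close to the identity, this gives a BSDE with a quadratic term of size $\eps|Z|^2$. As in \cite{LT25}, we solve it locally by Tevzadze's contraction argument \cite{Tev08}. While $\eps|Y|$ is small, the convexity of $|y|^2$ absorbs the quadratic term, a mechanism familiar from manifold-valued martingales \cite{Dar95}. The new point is to let the tolerance shrink as the solution grows. We use a greedy partition, in the spirit of \cite{CLL13}, with tolerance $\kappa/\sqrt j$ on the $j$th interval. After $j$ intervals we have $|Y|\lesssim\sqrt j$, so $\eps|Y|$ is still small. Condition \eqref{Q} makes this partition finite.

For the converse, we steer $Y$ forwards in time from far away into a bounded set. A martingale step tangent to a circle of radius $R$ increases the radius by only $O(1/R)$, as in the control problems for curvature flow in \cite{ST03,KS06}. Such a step suffices to reach a place where the next increment of the driver pushes inwards. To obtain a continuous terminal function, we also make different trajectories nearly coalesce. General quadratic systems are known to be unsolvable \cite{FR11}, but here the quadratic term has to come from the flow of one fixed smooth vector field.

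Two limitations should be stated. We require more smoothness of $h$ than \cite{BFS26} does for $p<2$, or \cite{FSZZ26} does for scalar equations. Moreover, our exploding systems are degenerate and their terminal functions are only uniformly continuous. We do not know whether \eqref{Q} remains necessary for uniformly elliptic operators or for Lipschitz terminal functions.

Section~\ref{sec-drivers} introduces the drivers and studies \eqref{Q}. Section~\ref{sec-main} states the two main theorems, which are proved in Sections~\ref{sec-proof} and~\ref{sec-blowup}. Section~\ref{sec-markov} treats random drivers.

\section{Rough Paths with Jumps}\label{sec-drivers}

\subsection{Skorokhod-type Convergence}

Fix $p\ge1$ and put $m=\lfloor p\rfloor$. Let $G^m$ be the step-$m$ free nilpotent group inside $T^m=\bigoplus_{i=0}^m(\R^e)^{\otimes i}$. We write $\mathscr D^p$ for the set of c\`agl\`ad paths $\bW:[0,T]\to G^m$ with $\bW_0=1$ which have finite $p$-variation $\|\bW\|_{p;[0,T]}$ in the Carnot--Carath\'eodory metric and satisfy $\bW_{t+}=\bW_t\otimes\exp(\Delta W_t)$. We set $\Delta W_T=0$. These are the left-continuous counterparts of the Marcus-like rough paths of \cite{CF19}. If $p<2$ or $e=1$, they are just the paths of finite $p$-variation starting at $0$. Smooth paths are identified with their canonical lifts.

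A \emph{parametrisation} of $\bW$ is a continuous map $(c,\bw):[0,1]\to[0,T]\times G^m$ such that $c$ is non-decreasing and onto and, on each level set $c^{-1}(t)$, the path $\bw$ runs monotonically through $\bW_t\otimes\exp(\theta\Delta W_t)$, $\theta\in[0,1]$. One obtains a parametrisation by inserting fictitious time at the jumps, and $\bw$ has finite $p$-variation by \cite[Lemma~2.16]{CF19}. We put $\tau(t)=\min c^{-1}(t)$, so that $\bW=\bw\circ\tau$.

\begin{definition}\label{def-conv}
We write $\bW^n\to\bW$ if there are parametrisations such that $(c^n,\bw^n)\to(c,\bw)$ uniformly and $\sup_n\|\bw^n\|_{p;[0,1]}<\infty$.
\end{definition}

Every $\bW\in\mathscr D^p$ is a limit of smooth paths in this sense. Indeed, $\bw$ is the uniform limit of lifts of smooth paths $w^n$ with bounded $p$-variation \cite[Chapter~8]{FV10}. Approximate $c$ uniformly by smooth diffeomorphisms $c^n$ and take $W^n=w^n\circ(c^n)^{-1}$.

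\subsection{The Condition (Q)}

Let $\mathscr Q^p$ be the set of $\bW\in\mathscr D^p$ which satisfy \eqref{Q}. It contains the smooth paths, and it equals $\mathscr D^p$ for $p\le2$ by the next lemma.

\begin{lemma}\label{lem-Q}
Let $p<4$ and $\bW\in\mathscr D^p$.
\begin{enumerate}[i.]
\item Condition \eqref{Q} is unchanged if $\bW$ is replaced by its first level $W$.
\item Let $\phi\ge0$ satisfy $\phi(0)=0$ and $\int_0^1\phi(x)x^{-3}dx=\infty$, and let $\phi(x)/x$ be non-decreasing. If $W$ has finite $\phi$-variation, that is, if the sums $\sum_j\phi(|W_{t_{j-1}}-W_{t_j}|)$ are bounded over all partitions, then $\bW\in\mathscr Q^p$.
\end{enumerate}
In particular, (ii) applies to $\phi(x)=x^2$ and to $\phi_*(x)=x^2/\log(2+1/x)$.
\end{lemma}

\begin{proof}
For $p<2$, (i) is trivial. Otherwise $|\bW_t-\bW_s|\le C(|W_t-W_s|+\|\bW\|^2_{p;[s,t]})$. By H\"older's inequality, the sum of the last term over $n$ non-overlapping intervals is $O(n^{1-2/p})=o(\sqrt n)$.

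For (ii), put $a_j=|W_{t_{j-1}}-W_{t_j}|$ and suppose that $\sum_{j\le n}a_j\ge4\eps\sqrt n$ for some $\eps>0$ and all large $n$. With $x_j=\eps/\sqrt j$, the partial sums of $a_j-2x_j$ are bounded below. The weights $\beta_j=\phi(x_j)/x_j$ are non-increasing. By Abel summation, the partial sums of $\beta_j(a_j-2x_j)$ are also bounded below. However, $\beta_ja_j\le\phi(a_j)+\phi(x_j)$, so these sums are at most $\sum_{j\le n}(\phi(a_j)-\phi(x_j))$. This tends to $-\infty$ by the integral condition, a contradiction.
\end{proof}

Given a parametrisation, define the continuous functions
\[
 \omega_s=c_s+\|\bw\|_{p;[0,s]}^p,\qquad
 \varrho(s,r)=|\bw_r-\bw_s|+|\omega_r-\omega_s|.
\]

\begin{lemma}\label{lem-greedy}
Let $\bW\in\mathscr Q^p$ and $\kappa>0$. There is a finite partition $1=s_0>\dots>s_N=0$ such that $\varrho(s,s_{j-1})\le\kappa/\sqrt j$ for all $j$ and all $s\in[s_j,s_{j-1}]$.
\end{lemma}

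\begin{proof}
Let $s_j$ be the largest $s<s_{j-1}$ with $\varrho(s,s_{j-1})=\kappa/\sqrt j$, or $0$ if there is none. Suppose that $0$ is never reached. Then
\[
 \Sigma_n:=\sum_{j\le n}|\bw_{s_{j-1}}-\bw_{s_j}|\ge\kappa\sqrt n-\omega_1 .
\]
On $c^{-1}(t)$ the path $\bw$ has Euclidean length at most $C|\Delta W_t|$. Hence the $c(s_j)$ take infinitely many distinct values $T=t_0>t_1>\cdots$. Inserting the endpoints of the level sets gives
\[
 \Sigma_n\le C\sum_{i=1}^n\bigl(|\bW_{t_{i-1}}-\bW_{t_i+}|+|\bW_{t_i+}-\bW_{t_i}|\bigr).
\]
Choose $t_i'\in(t_i,t_{i-1})$ with $|\bW_{t_i'}-\bW_{t_i+}|\le2^{-i}$. Then $t_0,t_1',t_1,t_2',t_2,\dots$ violates \eqref{Q}.
\end{proof}

\section{Main Results}\label{sec-main}

Let $u:[0,T]\to C(\R^d;\R^k)$ be c\`agl\`ad. Its \emph{Marcus extension} $v$ along $(c,\bw)$ is given by $v(\tau(t),x)=u(t,x)$ and, at the other points $s\in c^{-1}(t)$, by
\[
 v(s,x)=\varphi\bigl(-h(t,x,\cdot)\Delta W_t,u(t+,x),\theta\bigr)
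 \qquad\text{if }\bw_s=\bW_t\otimes\exp(\theta\Delta W_t).
\]
We write $\BUC$ for the bounded uniformly continuous maps $\R^d\to\R^k$, with the uniform norm.

\begin{definition}\label{def-robust}
Let $\mathscr W\subset\mathscr D^p$ contain the smooth paths. A map $(\xi,\bW)\mapsto u$ on $\BUC\times\mathscr W$ is a \textbf{robust viscosity solution map} for \eqref{RPDE} if the following hold.
\begin{enumerate}[i.]
\item For a smooth driver, $u$ is the unique viscosity solution of polynomial growth.
\item If $\xi^n\to\xi$ in $\BUC$ and $\bW^n\to\bW$ in $\mathscr W$, then the Marcus extensions along the parametrisations in Definition~\ref{def-conv} converge locally uniformly on $[0,1]\times\R^d$.
\end{enumerate}
\end{definition}

\begin{remark}
There is at most one such map, since smooth paths are dense. For $p<2$, \cite[Lemma~2.5]{BFS26} shows that (ii) implies the continuity required in \cite[Definition~3.3]{BFS26}, from the $p$-variation $M_1$ metric to the metric $\alpha_\infty$ on decorated paths of \cite{CKM24}.
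\end{remark}

The first three assumptions below are those of \cite{BFS26}.

\medskip\noindent\textbf{Assumption $(b,\sigma)$:} \emph{The maps $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$.}

\medskip\noindent\textbf{Assumption $(b',\sigma')$:} \emph{In addition, $b$ and $\sigma$ are bounded.}

\medskip\noindent\textbf{Assumption $(\xi,f)$:} \emph{We have $\xi\in\BUC$. The map $f(t,x,y,z)$ is continuous, and Lipschitz in $(x,y,z)$ uniformly in $t$. Moreover, $f(t,x,0,0)$ is bounded, and $f_i$ depends on $z\in\R^{k\times d}$ only through its $i$th row.}

\medskip\noindent\textbf{Assumption $(h)$:} \emph{We have $h\in C_b^{m+4}([0,T]\times\R^d\times\R^k;\R^{k\times e})$.}

\medskip\noindent\textbf{Assumption $(h')$:} \emph{In addition, $h$ does not depend on $x$.}

\medskip
We call $h$ \emph{diagonal} if each $h_i$ depends on $y$ only through $y_i$. This is automatic for $k=1$.

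\begin{theorem}\label{main}
Let $p\ge1$, and assume either $(b,\sigma,\xi,f,h')$ or $(b',\sigma',\xi,f,h)$. Then \eqref{RPDE} has a unique robust viscosity solution map on $\mathscr W=\mathscr Q^p$. If $h$ is diagonal, the same holds on $\mathscr W=\mathscr D^p$. Each solution $u$ is bounded, satisfies \eqref{marcus}, and has $u(t)\in\BUC$ for all $t$. Furthermore:
\begin{enumerate}[a)]
\item \textbf{Stochastic representation.} The value $u(t,x)$ is the initial value of the rough BSDE of Definition~\ref{def-BSDE} with forward process $X^{t,x}$ and terminal value $\xi(X_T^{t,x})$.
\item \textbf{Backward flow property.} If $u(\cdot\,;t,\xi)$ denotes the solution with terminal time $t$, then $u(r;t,\xi)=u(r;s,u(s;t,\xi))$ for $r\le s\le t$.
\item \textbf{Stability.} In Definition~\ref{def-robust}(ii) it suffices that $\xi^n\to\xi$ locally uniformly, with $\sup_n\|\xi^n\|_\infty<\infty$.
\end{enumerate}
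\end{theorem}

No driver can be added to $\mathscr Q^p$.

\begin{theorem}\label{blowup}
Let $\bW\in\mathscr D^p\setminus\mathscr Q^p$ and $d=2$. Let $k=2$ if $p<4$, and $k=2+\dim T^m$ otherwise. There are $b,\sigma$ satisfying $(b',\sigma')$, a vector field $h=h(y)\in C_b^\infty$ and $\xi\in\BUC$ with the following property. For every sequence of smooth paths $W^n\to\bW$, the viscosity solutions $u^n$ of \eqref{RPDE} with $f=0$ satisfy
\[
 \sup_{t\in[0,T]}|u^n(t,0)|\longrightarrow\infty .
\]
In particular, this system has no robust viscosity solution map on any class containing $\bW$.
\end{theorem}

\subsection{Example \ref{example} revisited}

In the example, $\delta_j=t_{j-1}-t_j$ is of order $j^{-1}\log^{-2\gamma}j$. Thus $j^{-1/2}$ is of order $\sqrt{\delta_j}\log^\gamma(1/\delta_j)$. Let $s<t$ with $t\in(t_j,t_{j-1}]$. If $s\ge t_{j+1}$, the stated modulus follows from the bound on the slope. Otherwise it follows from $|W_t-W_s|\le2j^{-1/2}$. Along $(t_j)$, the limit in \eqref{Q} equals $4$. In contrast, L\'evy's modulus gives $\phi_*(|W_t-W_s|)\le C|t-s|$, so that Lemma~\ref{lem-Q} applies.

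For scalar drivers, no rough path lift has to be chosen. In that case, with $h$ smooth, the range $q<2$ of \cite{BFS26} therefore extends to $q\le2$ and to no larger exponent.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

In Section~\ref{ss-BSDE} we define the rough BSDE and solve it locally. Section~\ref{ss-global} contains the global bound, which is the only place where \eqref{Q} is used. Section~\ref{ss-cont} passes to the RPDE.

\subsection{Rough FBSDEs}\label{ss-BSDE}

Fix a parametrisation of $\bW\in\mathscr D^p$. For $s,r\in[0,1]$, let $\Psi_{s,r}(x,y)$ be the value at $r$ of the solution of
\[
 dy_a=-h(c_a,x,y_a)\,d\bw_a,\qquad y_s=y .
\]
Write $\id(x,y)=y$, and let $\|\cdot\|_3$ be the norm of $C^3_b(\R^d\times\R^k)$. For $a\le r$ put
\[
 \eta(a,r)=\sup_{s\in[a,r]}\|\Psi_{s,r}-\id\|_3 .
\]

\begin{lemma}\label{lem-flow}
We have $\|\Psi_{s,r}-\id\|_3\le C\varrho(s,r)$. If $(c^n,\bw^n)\to(c,\bw)$ as in Definition~\ref{def-conv}, then $\sup_{s,r}\|\Psi^n_{s,r}-\Psi_{s,r}\|_3\to0$.
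\end{lemma}

\begin{proof}
Treat $(t,x)$ as state variables, and let $\mathbf z$ be the Young pairing of $c$ and $\bw$ \cite[Section~9.4]{FV10}. The derivatives of the flow up to order three are bounded in terms of $\|\mathbf z\|_{p;[0,1]}$ \cite[Proposition~11.11]{FV10}. After a cut-off, the flow and these derivatives therefore solve one equation driven by $\mathbf z$ with vector fields in $C_b^{m+1}$.

By the Euler estimate \cite[Corollary~10.15]{FV10}, the increment of its solution over $[s,r]$ is at most a constant times $|\mathbf z_s^{-1}\otimes\mathbf z_r-1|+\|\mathbf z\|^p_{p;[s,r]}$. The second term is $O(\omega_r-\omega_s)$. An iterated integral containing $dc$ is the $dc$-integral of a product of two iterated integrals, so it is $O(c_r-c_s)$. The other iterated integrals form $\bw_s^{-1}\otimes(\bw_r-\bw_s)$. This proves the first claim for $s\le r$, and time reversal gives it for $s>r$.

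By interpolation, $\mathbf z^n\to\mathbf z$ in $p'$-variation for $p<p'<m+1$. The second claim follows from the local Lipschitz continuity of solutions in the driver \cite[Theorem~10.26]{FV10}, which is uniform in the initial value.
\end{proof}

By the flow property, $(s,r)\mapsto\Psi_{s,r}-\id$ is then continuous in $C_b^2$.

Let $B$ be a $d$-dimensional Brownian motion with usual filtration $(\mathcal F_t)$. A \emph{forward process} is a solution of $dX=b(t,X)\,dt+\sigma(t,X)\,dB$, and $X^{t,x}$ is the one started from $(t,x)$. For $\psi=\psi(x,y)$ define the following functions of $(t,x,y,z)$, where $\sigma^l$ and $z^l$ denote columns:
\[
 \mathcal H\psi=\psi_x\sigma+\psi_yz,\qquad
 \mathcal G\psi=\psi_yf-\psi_xb-\frac12\sum_{l=1}^dD^2\psi\bigl[(\sigma^l,z^l),(\sigma^l,z^l)\bigr].
\]
For a process $F$ put $\|F\|_*=\sup_t\|\E[\int_t^T|F_{t'}|\,dt'\mid\mathcal F_t]\|_\infty$, and let $\|Z\|_\BMO^2=\||Z|^2\|_*$. Integrands are extended by zero outside their interval of definition.

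\begin{definition}\label{def-BSDE}
Let $X$ be a forward process. A \textbf{solution of the rough BSDE} on $[a,r]\subset[0,1]$ consists of a bounded continuous $(\mathcal F_{c_s})$-adapted process $(Y_s)_{s\in[a,r]}$ and a progressive process $(Z_t)_{t\in[c_a,c_r]}$ with $\|Z\|_\BMO<\infty$. We require that, for some $r'\in[0,1]$ and all $s\in[a,r]$,
\begin{equation}\label{BSDE}
 \Psi_{s,r'}(X_{c_s},Y_s)=\Psi_{r,r'}(X_{c_r},Y_r)
 +\int_{c_s}^{c_r}\mathcal G\Psi_{\tau(t),r'}\,dt-\int_{c_s}^{c_r}\mathcal H\Psi_{\tau(t),r'}\,dB_t,
\end{equation}
with the integrands evaluated at $(t,X_t,Y_{\tau(t)},Z_t)$.
\end{definition}

It\^o's formula for $\Psi_{r',r''}$ shows that \eqref{BSDE} then holds with any $r''$ in place of $r'$. Solutions can therefore be restricted and concatenated. For a smooth driver, It\^o's formula shows that \eqref{BSDE} is equivalent to the classical equation $dY=-(f+h\dot W)\,dt+Z\,dB$ for $Y\circ\tau$.

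Let $F^\psi(t,x,\tilde y,\tilde z)$ be $\mathcal G\psi$ expressed in the variables $\tilde y=\psi(x,y)$ and $\tilde z=\mathcal H\psi$. With $r'=r$ and $Y_s=\Psi_{r,s}(X_{c_s},\tilde Y_{c_s})$, equation \eqref{BSDE} becomes the ordinary BSDE
\begin{equation}\label{tBSDE}
 \tilde Y_t=Y_r+\int_t^{c_r}F^{\Psi_{\tau(t'),r}}(t',X_{t'},\tilde Y_{t'},\tilde Z_{t'})\,dt'-\int_t^{c_r}\tilde Z\,dB .
\end{equation}
Suppose that $\|\psi-\id\|_3\le\eps\le1/2$. Then $|y-\tilde y|\le\eps$, the variable $y$ is a Lipschitz function of $(x,\tilde y)$, and $z=\psi_y^{-1}(\tilde z-\psi_x\sigma)$. The terms containing $b$ or $\sigma$ vanish under $(h')$, and $b,\sigma$ are bounded otherwise. Hence there is $C_0\ge1$, depending only on $b,\sigma,f$ and the dimensions, such that
\begin{align}
 |F^\psi(t,x,y,z)|&\le C_0(1+|y|+|z|+\eps|z|^2),\label{G1}\\
 |F^\psi(t,x,y,z)-F^\psi(t,x',y',z')|&\le C_0(1+\eps|z|^2+\eps|z'|^2)(|x-x'|+|y-y'|)\notag\\
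 &\quad+C_0(1+\eps|z|+\eps|z'|)|z-z'|.\label{G2}
\end{align}
In \eqref{G2} we assume $|y|,|y'|\le1/\eps$.

\begin{lemma}\label{lem-local}
There is $\eps_0\in(0,1/2]$, depending only on $C_0$ and the dimensions, with the following property. Let $R\ge1$, $0<\eps\le\eps_0R^{-2}$ and $\|\zeta\|_\infty\le R$. Let $F(t,y,z)$ be a progressive generator which satisfies \eqref{G1} and \eqref{G2} in $(y,z)$ and vanishes outside a deterministic interval $I$ of length at most $\eps$.
\begin{enumerate}[i.]
\item The BSDE with data $(\zeta,F)$ has a unique solution in the ball $\|Y\|_\infty\vee\|Z\|_\BMO\le2R$. It satisfies $\|F(Y,Z)\|_*\le9C_0R\sqrt\eps\le1/4$.
\item If $(Y',Z')$ lies in this ball and solves the BSDE with data $(\zeta',F+g)$ for a process $g$, then
\[
 \E\Bigl[\sup_t|Y_t-Y'_t|^2\Bigr]\le C\,\E\Bigl[|\zeta-\zeta'|^2+\Bigl(\int|g|\,dt\Bigr)^2\Bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
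If the generator is a given process $G$, then $\|Y\|_\infty\le\|\zeta\|_\infty+\|G\|_*$, and It\^o's formula gives $\|Z\|_\BMO\le\|\zeta\|_\infty+2\|G\|_*$. For elements of the ball, \eqref{G1}, \eqref{G2} and the Cauchy--Schwarz inequality give $\|F(Y,Z)\|_*\le9C_0R\sqrt\eps$ and
\[
 \|F(Y,Z)-F(Y',Z')\|_*\le CR\sqrt\eps\,\bigl(\|Y-Y'\|_\infty+\|Z-Z'\|_\BMO\bigr).
\]
For small $\eps_0$, the Picard map is therefore a contraction of the ball. This proves (i).

For (ii), write $\delta$ for differences and put $Q=\mathbf 1_I(1+\eps|Z|^2+\eps|Z'|^2)$. Then $\|Q\|_*\le9\eps_0$ and
$2|\delta Y||F(Y,Z)-F(Y',Z')|\le CQ|\delta Y|^2+\frac12|\delta Z|^2$.
It\^o's formula and the Burkholder--Davis--Gundy inequality yield
\[
 \E\sup|\delta Y|^2\le C\,\E\Bigl[|\delta\zeta|^2+\Bigl(\int|g|\,dt\Bigr)^2+\int Q|\delta Y|^2dt\Bigr].
\]
The process $A_t=\sup_{t'\le t}|\delta Y_{t'}|^2$ is adapted and increasing. Integration by parts and optional projection give $\E\int QA\,dt\le\|Q\|_*\,\E\sup|\delta Y|^2$. The last term is thus absorbed if $\eps_0$ is small.
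\end{proof}

\subsection{The Global Bound}\label{ss-global}

For a random variable $Y$ write $[Y]=\|(1+|Y|^2)^{1/2}\|_\infty$.

\begin{lemma}\label{lem-energy}
There are constants $\lambda,\theta_0,C_1>0$, independent of the driver, such that every solution on $[a,r]$ has the following properties, for all $s\in[a,r]$.
\begin{enumerate}[i.]
\item If $\eta(a,r)\sup_{s'\in[a,r]}[Y_{s'}]\le\theta_0$, then $[Y_s]\le\exp(\lambda(c_r-c_s))\,[Y_r]+\eta(a,r)$.
\item If $h$ is diagonal and $\eta(a,r)\le1/2$, then $[Y_s]\le C_1[Y_r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\eta(a,r)$ and use \eqref{tBSDE}. Note that $|Y_s-\tilde Y_{c_s}|\le\eta$.

For (i), take $\theta_0=1/(8C_0)$. Then $4C_0\eta|\tilde Y|\le1$. By \eqref{G1}, there is $\lambda=\lambda(C_0)$ with
\[
 2|\tilde Y||F|\le2\lambda(1+|\tilde Y|^2)+|\tilde Z|^2 .
\]
Hence $\exp(2\lambda t)(1+|\tilde Y_t|^2)$ is a submartingale, which proves (i).

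In (ii) the flow acts componentwise, so $|F_i|\le C(1+|\tilde Y|+|\tilde Z_i|^2)$, where $\tilde Z_i$ is the $i$th row. Write $F_i=\alpha+\beta\cdot\tilde Z_i$ with $|\alpha|\le C(1+|\tilde Y|)$ and $|\beta|\le C|\tilde Z_i|$. The stochastic exponential of the BMO martingale $\int\beta\,dB$ is uniformly integrable \cite[Theorem~2.3]{Kaz94}. Girsanov's theorem therefore gives
\[
 \|\tilde Y^i_t\|_\infty\le\|Y_r\|_\infty+C\int_t^{c_r}(1+\|\tilde Y_{t'}\|_\infty)\,dt' .
\]
Sum over $i$ and apply Gronwall's inequality.
\end{proof}

Call a finite partition of $[0,1]$ \emph{$R$-fine} if each of its intervals $[a,r]$ satisfies $\eta(a,r)\vee(c_r-c_a)<\eps_0R^{-2}$. Every finite partition has an $R$-fine refinement, by Lemma~\ref{lem-flow}.

\begin{proposition}\label{prop-global}
Let $\bW\in\mathscr Q^p$ or let $h$ be diagonal. For each $R_0$ there are $R\ge1$ and an $R$-fine partition $\mathcal P$ with the following property. For every $a\in[0,1]$, every forward process on $[c_a,T]$ and every $\mathcal F_T$-measurable $\zeta$ with $\|\zeta\|_\infty\le R_0$, the rough BSDE on $[a,1]$ with $Y_1=\zeta$ has a unique solution, and $|Y|\le R$. If $\bW^n\to\bW$, the same $R$ and $\mathcal P$ serve for all large $n$.
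\end{proposition}

\begin{proof}
Two given solutions, once transformed, lie in the ball of Lemma~\ref{lem-local} on each interval of an $R'$-fine partition if $R'$ is large. They therefore agree.

Suppose that $\bW\in\mathscr Q^p$. Put $\bar R=\exp(\lambda T)(R_0+3)$ and $\kappa=\theta_0/(4\bar R)\le1$. Lemmas~\ref{lem-greedy} and~\ref{lem-flow} give a partition $1=s_0>\dots>s_N=0$ with
\begin{equation}\label{coarse}
 \eta(s_j,s_{j-1})<\kappa/\sqrt j .
\end{equation}
Let $R=\bar R\sqrt N$, and let $\mathcal P$ be an $R$-fine refinement of this partition. We construct the solution backwards over the intervals of $\mathcal P$, stopping at $a$, and maintain the bound
\begin{equation}\label{induction}
 [Y_s]\le\exp(\lambda(T-c_s))\Bigl(R_0+1+\sum_{i\le j}i^{-1/2}\Bigr)\le\bar R\sqrt j,
 \qquad s\in[s_j,s_{j-1}].
\end{equation}
Let $[a',r']\subset[s_j,s_{j-1}]$ be the next interval. Lemma~\ref{lem-local}, with radius $\bar R\sqrt j\le R$, extends the solution to it with $[Y_s]\le4\bar R\sqrt j$. By \eqref{coarse},
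\[
 \eta(a',s_{j-1})\sup_{s\in[a',s_{j-1}]}[Y_s]\le4\kappa\bar R=\theta_0 .
\]
Thus Lemma~\ref{lem-energy}(i) applies on the whole of $[a',s_{j-1}]$. At $s_{j-1}$ we have the first inequality of \eqref{induction} with $j-1$ in place of $j$. Together these give \eqref{induction} on $[a',r']$.

If $h$ is diagonal, start instead from any partition with $\eta(s_j,s_{j-1})<1/2$. Take $R=(1+C_1)^N(R_0+1)$ and use Lemma~\ref{lem-energy}(ii) in the same way.

The driver entered only through finitely many strict inequalities for $\eta$ and $c$. By Lemma~\ref{lem-flow}, these hold for $(c^n,\bw^n)$ when $n$ is large.
\end{proof}

\subsection{Continuity of the solution map and backward flow property}\label{ss-cont}

Let $Y^{s,x}$ be the solution on $[s,1]$ with forward process $X=X^{c_s,x}$ and terminal value $\xi(X_T)$. It can be constructed in the filtration of the increments of $B$ after $c_s$. Hence
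\[
 v(s,x):=Y^{s,x}_s
\]
is deterministic, and $v$ is bounded by Proposition~\ref{prop-global}.

\begin{lemma}\label{lem-markov}
We have $v(s,\cdot)\in\BUC$, and $Y^{s,x}_r=v(r,X^{c_s,x}_{c_r})$ for $r\ge s$.
\end{lemma}

\begin{proof}
Consider two solutions with forward processes $X,X'$. On each interval of $\mathcal P$, apply Lemma~\ref{lem-local}(ii) to \eqref{tBSDE}. By \eqref{G2}, the perturbation satisfies $|g|\le C(1+|\tilde Z'|^2)\sup|X-X'|$. The energy inequality for BMO martingales bounds all moments of $\int|\tilde Z'|^2dt$ in terms of $R$. Iterating over $\mathcal P$, we obtain
\begin{equation}\label{L2}
 \E\sup|Y-Y'|^2\le C\,\E|\xi(X_T)-\xi(X'_T)|^2+C\bigl(\E\sup|X-X'|^4\bigr)^{1/2}.
\end{equation}
The forward process is Lipschitz in its initial state in $L^4$, so $v(s,\cdot)\in\BUC$. If $X_{c_r}$ takes finitely many values, the identity $Y_r=v(r,X_{c_r})$ follows from uniqueness. By \eqref{L2} it extends to every initial state in $L^4(\mathcal F_{c_r})$, in particular to $X_{c_r}^{c_s,x}$.
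\end{proof}

\begin{proposition}\label{prop-cont}
Let $\bW^n\to\bW$, with $\bW$ as in Proposition~\ref{prop-global}. Let $\xi^n,\xi\in\BUC$ be uniformly bounded, with $\xi^n\to\xi$ locally uniformly. Then $v$ is continuous and $v^n\to v$ locally uniformly on $[0,1]\times\R^d$.
\end{proposition}

\begin{proof}
We show that $v^n(s_n,x_n)\to v(s,x)$ whenever $(s_n,x_n)\to(s,x)$. For constant data, this also gives the continuity of $v$. We use backward induction over the intervals $[a,r]$ of $\mathcal P$. Thus let $s_n\in[a,r]$, and assume that $v^n(r,\cdot)\to v(r,\cdot)$ locally uniformly.

Extend $X^n=X^{c^n(s_n),x_n}$ and $X=X^{c_s,x}$ constantly to the left. Then $X^n\to X$ uniformly in probability. The terminal values $v^n(r,X^n_{c^n(r)})$ of \eqref{tBSDE} are bounded by $R$, so they converge in $L^2$ to $v(r,X_{c_r})$.

Extend the solutions of \eqref{tBSDE} constantly to $[0,T]$. This preserves adaptedness, since their initial values are deterministic. The extended generators are
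\[
 F^n(t,y,z)=\mathbf 1_{(c^n(s_n),c^n(r))}(t)\,F^{\Psi^n_{\tau^n(t),r}}(t,X^n_t,y,z),
\]
and similarly $F$. We have $\tau^n(t)\to\tau(t)$ for all but countably many $t$. By Lemma~\ref{lem-flow}, $g^n=(F-F^n)(\tilde Y,\tilde Z)$ tends to zero in measure on $[0,T]\times\Omega$. Moreover, $|g^n|\le C(1+|\tilde Z|^2)$, and the time integral of this bound is square integrable. Lemma~\ref{lem-local}(ii) and dominated convergence give $\tilde Y^n_0\to\tilde Y_0$. Hence $v^n(s_n,x_n)=\Psi^n_{r,s_n}(x_n,\tilde Y^n_0)$ tends to $v(s,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $u(t,x)=v(\tau(t),x)$. This does not depend on the parametrisation, because the maps $\Psi_{\tau(t),\tau(t')}$ do not. Since $v$ is continuous, $u$ is c\`agl\`ad. If $c_s=c_r$, then \eqref{BSDE} and Lemma~\ref{lem-markov} give $v(s,x)=\Psi_{r,s}(x,v(r,x))$. Thus \eqref{marcus} holds and $v$ is the Marcus extension of $u$.

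For a smooth driver, $u$ is given by the classical BSDE. It is then the unique viscosity solution of polynomial growth, by \cite{Par98} and \cite[Theorem~4.9]{BFS26} applied to the generator $f+h\dot W$, which satisfies $(\xi,f)$. Proposition~\ref{prop-cont} gives Definition~\ref{def-robust}(ii) and c), and a) holds by construction. Finally, \eqref{Q} passes to subintervals, so b) follows from Lemma~\ref{lem-markov} and uniqueness.
\end{proof}

\section{Proof of Theorem \ref{blowup}}\label{sec-blowup}

We construct the vector field in Section~\ref{ss-field} and solve a discrete control problem for its flow in Section~\ref{ss-steer}. Section~\ref{ss-embed} describes a diffusion which records the coin tosses used by the control. Section~\ref{ss-terminal} builds the terminal function.

Put $\Gamma=W$ if $p<4$ and $\Gamma=\bW$ otherwise, and regard $\Gamma$ as a path in a space $\R^\ell$ with the maximum norm. Since \eqref{Q} fails, and by Lemma~\ref{lem-Q}(i) if $p<4$, there are $\kappa>0$ and a strictly decreasing sequence $t_j\downarrow t_*$ such that
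\begin{equation}\label{fail}
 a_j:=\|\Gamma_{t_{j-1}}-\Gamma_{t_j}\|,\qquad S_j:=a_1+\dots+a_j\ge\kappa\sqrt j\quad\text{for all large }j .
\end{equation}
Moving the $t_j$ to the left, with summable errors, we may assume that they are continuity points of $\bW$. Choose signed coordinate functionals $l_j$ with $l_j(\Gamma_{t_{j-1}}-\Gamma_{t_j})=a_j$.

We shall work with the planar flow of $dy=H(y)\diamond d\Gamma$, for some $H\in C_b^\infty(\R^2;\R^{2\times\ell})$. If $p<4$, this corresponds to $h=-H$. If $p\ge4$, we add an unknown $\mathsf g\in T^m$ with terminal value $\bW_T$ and set
\[
 h(y,\mathsf g)w=-\bigl(H(y)(\mathsf g\otimes w),\ \mathsf g\otimes w\bigr),\qquad w\in\R^e,
\]
with a smooth cut-off in $\mathsf g$ outside a neighbourhood of the range of $\bw$. For smooth $W^n\to\bW$, the last component $\mathsf g^n$ of $u^n$ does not depend on $x$. Along the parametrisations it converges uniformly to $\bw$. The first component solves the planar system driven by $\mathsf g^n$. The planar flows are obtained by inserting $\bw_s$, respectively $\mathsf g^n$, into the full flows. As $h$ is smooth, the proof of Lemma~\ref{lem-flow} applies to derivatives of every order, so that lemma holds for the planar flows too. In both cases it therefore suffices to treat the planar system, whose flow we now denote by $\Psi$. Let $\Phi_j=\Psi_{\tau(t_j),\tau(t_{j-1})}$.

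\subsection{The Vector Field}\label{ss-field}

Fix a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $\ba\in\Z^2$ with $|\ba|\le12$, and let $l$ be a signed coordinate functional. We call the maps
\[
 y\mapsto\chi(|y|/5)\,\ba\otimes l\qquad\text{and}\qquad y\mapsto\chi(|y|/40)\,(\ba-y)\otimes l
\]
the \emph{small} and the \emph{large pattern} with parameters $(\ba,l)$. A field $H_0$ \emph{shows} a small pattern $\pi$ at $q\in\R^2$ if, for some $z$ with $|z-q|\le1$, it equals $\pi(\cdot-z)$ on the disc of radius $5$ about $z$. For a large pattern we use the radius $40$.

The next lemma says that every ray meets every pattern within bounded distance. It is a coloured variant of the dense forests studied in \cite{SW16}.

\begin{lemma}\label{lem-field}
There are an integer $P\ge200$ and a smooth $P\Z^2$-periodic field $H_0$ such that the following hold for every unit vector $\bn$.
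\begin{enumerate}[i.]
\item Let $q_1,q_2,q_3$ have mutual distances at least $20$ modulo $P\Z^2$, and let $\pi^1,\pi^2,\pi^3$ be small patterns. There is $s\in[1,P]$ such that $H_0$ shows $\pi^\nu$ at $q_\nu+s\bn$ for $\nu=1,2,3$.
\item For every $q$ and every large pattern $\pi$, there is $s\in[1,P]$ such that $H_0$ shows $\pi$ at $q+s\bn$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\Z^2/P\Z^2$, choose $\pi_z$ independently and uniformly among the finitely many patterns and the zero map. Put $H_0=\sum_{z\in\Z^2}\pi_z(\cdot-z)$.

Fix data as in (i) and an integer $s\in[1,P]$. Let $z_\nu$ be a lattice point nearest to $q_\nu+s\bn$. Let $E_s$ be the event that $\pi_{z_\nu}=\pi^\nu$ for all $\nu$, and that $\pi_z=0$ at all other sites of the torus within distance $120$ of these three. The $z_\nu$ are at least $18$ apart on the torus. On $E_s$ we therefore have $H_0=\pi^\nu(\cdot-z_\nu)$ on the disc of radius $5$ about $z_\nu$.

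The probability of $E_s$ is bounded below independently of $P$. The events $E_s$ and $E_{s'}$ involve a common site only if $(s-s')\bn$ is within distance $242$ of one of the sets $q_{\nu'}-q_\nu+P\Z^2$. Since $|s-s'|\le P$, this happens for a bounded number of $s'$. Hence a fixed proportion of the events are independent. The probability that none occurs is at most $\exp(-P/C)$, with $C$ independent of $P$.

The admissible data contain a net of $O(P^7)$ elements, with precision $1/10$ in each $q_\nu$ and $1/(10P)$ in $\bn$. For large $P$, with probability close to one, some $E_s$ occurs for every element of the net. This gives (i), since $2^{-1/2}+1/5<1$. The same argument with a single point gives (ii).
\end{proof}

Put
\[
 C_2=(P+1)^2,\qquad\Lambda=1+2C_2/\kappa^2,\qquad K=4\Lambda,\qquad H=KH_0,
\]
and define
\[
 r_j=\Lambda S_j-\frac{C_2}{\kappa}\sum_{i\le j}i^{-1/2}.
\]
By \eqref{fail}, we have $\kappa\sqrt j\le S_j\le r_j\le\Lambda S_j$ for large $j$. Fix $j_0$ such that, for all $j\ge j_0$, these inequalities hold, $r_j\ge P+1$ and $\|\Phi_j-\id\|_\infty\le1$. Since $\Gamma$ has a right limit at $t_*$, we may also require that its oscillation on $(t_*,t_{j_0}]$, including the excursions across jumps, is at most $1/(20K)$. For $j>j_0$ we then have $r_j\le r_{j-1}+1$ and
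\begin{equation}\label{radii}
 r_{j-1}^2\ge r_j^2+2r_j(r_{j-1}-r_j)\ge r_j^2-2\Lambda a_jr_j+2C_2 .
\end{equation}

\subsection{Steering by a Martingale}\label{ss-steer}

Let $\be_1=(1,0)$, $\be_2=(0,1)$ and $\be_3=(-1,-1)$. Put $o_\nu(\theta)=\theta\be_\nu+20\be_\nu^\perp$, where $\perp$ is rotation by a right angle. For every $\theta$, the three points $o_\nu(\theta)$ have mutual distances at least $20$ modulo $P\Z^2$. Indeed, for $\mathbf d=\be_\nu-\be_{\nu'}\ne0$ we have
\[
 \langle o_\nu(\theta)-o_{\nu'}(\theta),\mathbf d^\perp\rangle=20|\mathbf d|^2\le P/2,
\]
whereas $\langle\cdot,\mathbf d^\perp\rangle$ maps $P\Z^2$ into $P\Z$. Let $\cK_j$ be the union of the three closed unit discs centred at the points $o_\nu(3r_j)$. Every $y\in\cK_j$ satisfies $|y|\ge r_j$. A \emph{target} in $\cK_j$ is a union of three closed discs of positive radius, one inside each disc of $\cK_j$.

Let $(N_j)$ be independent standard normal variables and let $J>I\ge j_0$. A \emph{strategy} from $J$ to $I$ consists of two ingredients, for $I<j\le J$. The first are coins $\alpha_j=\bar g_j(N_j)$, where the maps $\bar g_j:\R\to\{0,\dots,M-1\}$ are non-decreasing and onto, for some $M\ge2$. The second are kicks $\mathsf k_j=\mathsf k_j(\alpha_J,\dots,\alpha_j)\in\R^2$ which have mean zero in $\alpha_j$. Starting from $y_J=y$, set
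\[
 y_{j-1}=\Phi_j(y_j+\mathsf k_j),\qquad\mathsf F(y,\alpha)=y_I .
\]
The kicks do not depend on $y$. Thus $\mathsf F$ is smooth in $y$, and
\begin{equation}\label{ideal}
 y_j=\E\bigl[\Phi_j^{-1}(y_{j-1})\mid N_J,\dots,N_{j+1}\bigr].
\end{equation}

\begin{lemma}\label{lem-steer}
Let $I\ge j_0$, let $V$ be a target in $\cK_I$ and let $\delta>0$. There are $J>I$ and a strategy from $J$ to $I$ such that
\[
 \mathsf F(y,\alpha)\in V\quad\text{and}\quad|\mathsf F(y,\alpha)-\mathsf F(y',\alpha)|\le\delta
 \qquad\text{for all }y,y'\in\cK_J\text{ and all }\alpha .
\]
\end{lemma}

\begin{proof}
It suffices to describe a finite tree of kicks with conditional mean zero. Such a tree is realised by coins as above: split the range of $N_j$ into intervals with the required probabilities at each node, and take the common refinement over the nodes.

We follow the image of $\cK_J$ together with an auxiliary centre $\sv$, initially $0$. At each step $j=J,\dots,I+2$, choose a unit vector $\bn\perp\sv$ and $\ba\in\{\pm10\be_1,\pm10\be_2\}$ with $\langle\ba,\sv\rangle\le-7|\sv|$. Lemma~\ref{lem-field}, applied to $\bn$ and to $-\bn$, will provide numbers $s_\pm\in[1,P]$. The kick takes the values $s_+\bn$ and $-s_-\bn$, with the probabilities which give mean zero. Let $\sv'$ be the centre after the kick.

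\emph{First phase.} The image consists of the unit discs about the points $\sv+o_\nu(\theta)$, initially with $\theta=3r_J$. Choose $s_\pm$ so that $H_0$ shows the small pattern $(\ba-\be_\nu,l_j)$ at $\sv'+o_\nu(\theta)$ for each $\nu$. During the step each disc moves by at most $12/20$, so it stays where $H$ is constant. Hence $\Phi_j$ translates it by $Ka_j(\ba-\be_\nu)$. The new configuration has the same form, with parameter $\theta-Ka_j$ and centre
\[
 \sv''=\sv'+Ka_j\ba .
\]
The phase ends as soon as $\theta\le1$. Then $\theta>0$, and the image lies within distance $30$ of the centre.

\emph{Second phase.} Choose $s_\pm$ so that $H_0$ shows the large pattern $(\ba,l_j)$ at $\sv'$, centred at $z$ say. Within distance $40$ of $z$, the flow from time $t_j$ to time $t$ is
\[
 y\longmapsto z+\ba+\exp\bigl(-Kl_j(\Gamma_t-\Gamma_{t_j})\bigr)(y-z-\ba).
\]
Points within distance $31$ of $z$ move by less than $3$, so this formula applies throughout the step. Take
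\[
 \sv''=\Phi_j(\sv')=\sv'+(1-\exp(-Ka_j))(\ba+z-\sv')
\]
as the new centre. Distances to the centre are multiplied by $\exp(-Ka_j)$.

\emph{The centre.} In both phases, $|\sv''-\sv|\le P+1$ and $\langle\sv,\sv''-\sv\rangle\le-3Ka_j|\sv|$. Hence
\[
 |\sv''|^2\le|\sv|^2-6Ka_j|\sv|+C_2 .
\]
The right-hand side is convex in $|\sv|$. It is at most $r_{j-1}^2$ at $|\sv|=0$, and also at $|\sv|=r_j$ by \eqref{radii}. Thus $|\sv|\le r_j$ implies $|\sv''|\le r_{j-1}$.

At time $t_{I+1}$ we therefore have $|\sv|\le r_{I+1}$. The sum of the $Ka_j$ over the first phase is at most $3r_J\le3\Lambda S_J$. Their sum over the second phase is then at least $\Lambda S_J-KS_{I+1}$, which tends to infinity with $J$. For large $J$, the image of $\cK_J$ is consequently as close to $\sv$ as we wish.

\emph{Last step.} Let $q_1,q_2,q_3$ be the preimages under $\Phi_{I+1}$ of the centres of the discs of $V$. Then $|q_\nu-3r_I\be_\nu|\le31$. The triangle with vertices $\be_\nu$ contains the disc of radius $1/\sqrt5$ about $0$. Comparing support functions, the triangle with vertices $q_\nu$ contains the disc of radius $3r_I/\sqrt5-31>r_{I+1}$. So there is a kick with mean zero and values $q_\nu-\sv$. For large $J$, the claim follows from the continuity of $\Phi_{I+1}$.
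\end{proof}

\subsection{The Forward Diffusion}\label{ss-embed}

For each $j>j_0$ we shall choose numbers $\eps_j,\varsigma_j>0$ and a \emph{staircase} $g_j:\R\to\R$. By this we mean a bounded, continuous, non-decreasing function with finitely many linear pieces which vanishes near $-\infty$. We require that $t_j+2\eps_j<t_{j-1}$ and that $\bW$ is continuous at $t_j+\eps_j$. Fix $\beta\in C_c^\infty(0,1)$ with $\int\beta^2=1$. The only non-zero entries of $\sigma$ and $b$ are
\begin{equation}\label{coeff}
 \sigma_{22}(t)=\sum_{j>j_0}\frac{\varsigma_j}{\sqrt{\eps_j}}\,\beta\Bigl(\frac{t-t_j}{\eps_j}\Bigr),
 \qquad
 b_1(t,x)=\sum_{j>j_0}\frac{g_j(x_2)}{\eps_j}\,\beta^2\Bigl(\frac{t-t_j}{\eps_j}-1\Bigr).
\end{equation}
Thus $X^2$ diffuses during $[t_j,t_j+\eps_j]$, after which $X^1$ records the outcome:
\[
 X^2_{t_{j-1}}=X^2_{t_j}+\varsigma_jN_j,\qquad X^1_{t_{j-1}}=X^1_{t_j}+g_j(X^2_{t_{j-1}}),
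\]
with independent standard normal variables $N_j$.

Let $\Phi^*$ be the flow from $t_{j_0}$ to $T$. Put $\gamma_0=1+\max_{\cK_{j_0}}|\Phi^*|$ and $\gamma_i=2^{-i}$ for $i\ge1$. All terminal values below will be bounded by $R_*=2\sum_i\gamma_i$. Put
\[
 R_j=R_*+(j-j_0+1)\Bigl(3+\sup_{s,r}\|\Psi_{s,r}-\id\|_\infty\Bigr).
\]
We also require that
\begin{equation}\label{window}
 \eps_j\vee\sup\bigl\{\|\Psi_{s,r}-\id\|_3:\ |c_s-t_j|,|c_r-t_j|\le2\eps_j\bigr\}<\eps_0R_j^{-2}.
\end{equation}
The left-hand side tends to zero with $\eps_j$, since $\bW$ is continuous at $t_j$. As $f=0$ and $h$ is independent of $x$, the constant $\eps_0$ does not depend on $b$ or $\sigma$.

For a Borel map $\phi:\R\to\R^2$ with $\|\phi\|_\infty<R_{j-1}$, let $\cE_j[\phi]\in\R^2$ be the value at time $t_j$ of the rough BSDE with value $\phi(N_j)$ at time $t_{j-1}$. After time $t_j+\eps_j$ this solution follows the flow, with $Z=0$. On $[t_j,t_j+\eps_j]$ it is given by Lemma~\ref{lem-local} with radius $R_j$. We have $|\cE_j[\phi]|\le R_j-2$, and the following hold.
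\begin{enumerate}[(E1)]
\item $\cE_j[\phi]\to\E[\Phi_j^{-1}(\phi(N_j))]$ as $\eps_j\to0$, uniformly in $\phi$.
\item $|\cE_j[\phi]-\cE_j[\phi']|\le C\|\phi(N_j)-\phi'(N_j)\|_{L^2}$.
\item $\cE_j$ is Fr\'echet differentiable for the uniform norm, with bounded Lipschitz derivative.
\end{enumerate}
The first two statements follow from the two parts of Lemma~\ref{lem-local}. For (E3), note that the generator of \eqref{tBSDE} is a quadratic form in $z$ whose coefficients are bounded in $C_b^\infty$ as functions of $y$. The Picard map is therefore $C^2$ in $(\zeta,Y,Z)$ for the norms of Lemma~\ref{lem-local}, with derivatives bounded on bounded sets. It is a uniform contraction of the ball, with an interior fixed point. The implicit function theorem gives (E3).

Let $\cA_J$ be the finite set of sums $\sum_{j_0<j\le J}\lambda_j$, where $\lambda_j$ is the value of $g_j$ on one of its flat pieces. Then $\cA_{j_0}=\{0\}$ and $\cA_J\subset\cA_{J+1}$. Start $X$ from $(t_J,x)$. If every $X^2_{t_{j-1}}$, $j_0<j\le J$, lies in a flat piece of $g_j$, then $X^1_T-x_1\in\cA_J$. On the complementary event the law of $X_T^1$ has no atoms. This is because the variables $X^2_{t_{j-1}}$ have a joint density, and each $g_j$ is injective on the union of its open sloping pieces.

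For $\xi\in C(\R;\R^2)$ and $\vartheta:\cA_J\to\R^2$, both bounded by $R_*$, consider the terminal value
\begin{equation}\label{hybrid}
 \zeta=\begin{cases}\vartheta(X_T^1-x_1),&X^1_T-x_1\in\cA_J,\\ \xi(X^1_T),&\text{otherwise.}\end{cases}
\end{equation}
Apply $(\Phi^*)^{-1}$ to $\zeta$, and then apply $\cE_j$ in the variable $N_j$ for $j=j_0+1,\dots,J$ in turn. Call the result $\cY_J(x,\xi,\vartheta)$. It involves only the parameters with index $j\le J$.

\begin{lemma}\label{lem-Y}
The maps $\cY_J$ have the following properties.
\begin{enumerate}[i.]
\item $\cY_J(x,\xi,\vartheta)$ is $C^1$ in $\vartheta$. It is continuous at $x=0$, uniformly in $\vartheta$.
\item There is a finite atomless measure $\mu_J$ such that $|\cY_J(0,\xi,\vartheta)-\cY_J(0,\xi',\vartheta)|\le\|\xi-\xi'\|_{L^2(\mu_J)}$.
\item Suppose that \eqref{coeff} satisfies $(b',\sigma')$ and that the terminal function $x\mapsto\xi(x_1)$ is in $\BUC$. For smooth $W^n\to\bW$ we have $u^n(t_J,0)\to\cY_J(0,\xi,\xi|_{\cA_J})$.
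\end{enumerate}
\end{lemma}

\begin{proof}
Differentiability follows from (E3). By (E2), $\cY_J$ is Lipschitz in $\zeta$ for the $L^2$ norm. This gives (ii), with $\mu_J$ a multiple of the law of $X^1_T$ off $\cA_J$.

For $x=0$, almost surely, either all $X^2_{t_{j-1}}$ lie in the interior of flat pieces or $X^1_T\notin\cA_J$. Each alternative persists for $x$ near $0$, and in the first one $X_T^1-x_1$ does not change. Hence $\zeta$ is almost surely continuous at $x=0$, uniformly in $\vartheta$. Dominated convergence completes the proof of (i).

For (iii), the Markov property of classical BSDEs gives
$u^n(t_j,x)=\cE^n_j[u^n(t_{j-1},X^{t_j,x}_{t_{j-1}})]$,
where $\cE_j^n$ is defined with the driver $W^n$. For large $n$ and $j\le J$, Lemma~\ref{lem-local} applies to these equations and gives $|u^n(t_j,\cdot)|<R_j$, by \eqref{window} and Lemma~\ref{lem-flow}. The flows between continuity points of $\bW$ converge in $C_b^2$. As in Proposition~\ref{prop-cont}, Lemma~\ref{lem-local}(ii) shows that $\cE_j^n[\phi^n]\to\cE_j[\phi]$ if $\phi^n\to\phi$ pointwise within the stated bound. Induction on $j$ gives $u^n(t_j,x)\to\cY_j(x,\xi,\xi(x_1+\cdot))$ for all $x$.
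\end{proof}

\subsection{The Terminal Function}\label{ss-terminal}

We construct inductively indices $J_0<J_1<\cdots$, the parameters $(\eps_j,\varsigma_j,g_j)$ for $j\le J_i$, functions $\xi_i\in C_c(\R;\R^2)$, targets $V_i$ in $\cK_{J_i}$ and $C^1$ maps $\vartheta_i:V_i\to(\R^2)^{\cA_{J_i}}$. They will satisfy $\|\xi_{i+1}-\xi_i\|_\infty\le2\gamma_i$ and
\begin{equation}\label{hyp}
 \cY_{J_i}(0,\xi_i,\vartheta_i(y))=y,\qquad\max_{\cA_{J_i}}|\vartheta_i(y)-\xi_i|\le\gamma_i,\qquad y\in V_i .
\end{equation}
We start with $J_0=j_0$, $\xi_0=0$, $V_0=\cK_{j_0}$ and $\vartheta_0=\Phi^*$. The stated bounds keep all terminal values below $R_*$.

\medskip\noindent\textbf{Part 1: Realising a strategy.}
Suppose that stage $i$ is complete, and put $I=J_i$. Choose $\delta>0$ such that $\max_{\cA_I}|\vartheta_i(y)-\vartheta_i(y')|\le\gamma_{i+1}$ for all $y,y'\in V_i$ with $|y-y'|\le\delta$. Lemma~\ref{lem-steer} provides $J_{i+1}=J$ and a strategy for $V_i$ and $\delta$.

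For small $\eps>0$, let $\bar g_j^\eps$ be obtained from $\bar g_j$ by replacing each jump with a linear piece of width $\eps$. For $I<j\le J$ take
\[
 \eps_j=\eps,\qquad\varsigma_j=\eps^j,\qquad g_j(x_2)=\eps^{J+3}M^{-j}\,\bar g_j^\eps(\eps^{-j}x_2).
\]
We let $\eps\to0$ through values for which all $t_j+\eps$ are continuity points of $\bW$. The new terms in \eqref{coeff}, and their Lipschitz constants in $x$, tend to zero uniformly.

Put $\mathsf d(\alpha)=\eps^{J+3}\sum_{I<j\le J}M^{-j}\alpha_j$. For small $\eps$, each element of $\cA_J$ has a unique representation $x_1+\mathsf d(\alpha)$ with $x_1\in\cA_I$. Define a $C^1$ map $\Theta:\cK_J\to(\R^2)^{\cA_J}$ by
\begin{equation}\label{Theta}
 \Theta(y)\bigl(x_1+\mathsf d(\alpha)\bigr)=\vartheta_i\bigl(\mathsf F(y,\alpha)\bigr)(x_1).
\end{equation}
By the choice of $\delta$,
\begin{equation}\label{osc}
 \max_{\cA_J}|\Theta(y)-\Theta(y')|\le\gamma_{i+1},\qquad y,y'\in\cK_J .
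\end{equation}
We claim that
\begin{equation}\label{claim}
 \sup_{y\in\cK_J}|\cY_J(0,\xi_i,\Theta(y))-y|\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}

Start $X$ from $(t_J,0)$ and freeze $N_J,\dots,N_{I+1}$. We have $\eps^{-j}X^2_{t_{j-1}}=\sum_{j'=j}^J\eps^{j'-j}N_{j'}\to N_j$. For almost every value of the frozen variables, it follows that $X^1_{t_I}=\mathsf d(\alpha)$ for all small $\eps$, where $\alpha_j=\bar g_j(N_j)$. Moreover, $X_{t_I}\to0$. On the event $X_T^1-X^1_{t_I}\notin\cA_I$ the conditional law of $X^1_T$ has no atoms, so almost surely $X^1_T\notin\cA_J$ there. By \eqref{hybrid} and \eqref{Theta}, the operations with index at most $I$ therefore produce
\[
 \cY_I\bigl(X_{t_I},\xi_i,\vartheta_i(\mathsf F(y,\alpha))\bigr).
\]
By Lemma~\ref{lem-Y}(i) and \eqref{hyp}, this tends to $\mathsf F(y,\alpha)$ uniformly in $y$. Now apply $\cE_{I+1},\dots,\cE_J$ in turn. By (E1), dominated convergence and \eqref{ideal}, the result after $\cE_j$ tends to $y_j$, almost surely and uniformly in $y$. For $j=J$ this is \eqref{claim}.

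Fix $\eps$ so small that the requirements of Section~\ref{ss-embed} hold, that the supremum in \eqref{claim} is at most $1/8$, and that the new terms in \eqref{coeff} and their Lipschitz constants are at most $2^{-i}$. We also require $\max_{\cA_J}|\Theta(y)-\xi_i|\le2\gamma_i$ for all $y$. This is possible by \eqref{hyp} and the continuity of $\xi_i$.

\medskip\noindent\textbf{Part 2: Removing the error.}
Fix $y^0\in\cK_J$. Add disjoint continuous bumps to $\xi_i$ around the points of $\cA_J$, to obtain $\xi_{i+1}$ with
\[
 \xi_{i+1}=\Theta(y^0)\text{ on }\cA_J,\qquad\|\xi_{i+1}-\xi_i\|_\infty\le2\gamma_i .
\]
By Lemma~\ref{lem-Y}(ii), we can make the bumps so narrow that
\begin{equation}\label{narrow}
 |\cY_j(0,\xi_{i+1},\vartheta)-\cY_j(0,\xi_i,\vartheta)|\le2^{-i-3}
 \qquad\text{for }j_0\le j\le J\text{ and all }\vartheta .
\end{equation}
The $C^1$ map $G(y)=\cY_J(0,\xi_{i+1},\Theta(y))$ then satisfies $|G(y)-y|\le1/4$ on $\cK_J$.

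Let $y^*$ be within distance $1/2$ of the centre of a disc of $\cK_J$. Brouwer's theorem for $y\mapsto y^*+y-G(y)$ gives a preimage of $y^*$ in the interior of that disc. By Sard's theorem, we may choose $y^*$ to be a regular value. Doing this for each disc, the inverse function theorem gives a target $V_{i+1}$ in $\cK_J$ and a $C^1$ map $\iota:V_{i+1}\to\cK_J$ with $G\circ\iota=\id$. Put $\vartheta_{i+1}=\Theta\circ\iota$. Together with \eqref{osc}, this gives \eqref{hyp} at stage $i+1$.

\medskip\noindent\textbf{Part 3: Explosion.}
The coefficients \eqref{coeff} are bounded and uniformly Lipschitz in $x$. They are continuous, also at $t_*$, because their terms tend to zero. The functions $\xi_i$ converge uniformly to a bounded uniformly continuous function $\xi$.

Fix $i$. Taking $\alpha=0$ in \eqref{Theta} and iterating, we see that the restriction of $\vartheta_{i'}(y)$ to $\cA_{J_i}$ belongs to the compact set $\vartheta_i(V_i)$ whenever $i'\ge i$ and $y\in V_{i'}$. Letting $i'\to\infty$ in the inequality in \eqref{hyp}, we obtain $\xi|_{\cA_{J_i}}=\vartheta_i(y^i)$ for some $y^i\in V_i$. Summing \eqref{narrow} over the stages from $i$ onwards gives
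\[
 \bigl|\cY_{J_i}(0,\xi,\xi|_{\cA_{J_i}})-y^i\bigr|
 =\bigl|\cY_{J_i}(0,\xi,\vartheta_i(y^i))-\cY_{J_i}(0,\xi_i,\vartheta_i(y^i))\bigr|\le1 .
\]
By Lemma~\ref{lem-Y}(iii), every sequence of smooth paths $W^n\to\bW$ satisfies
\[
 \lim_{n\to\infty}|u^n(t_{J_i},0)|\ge|y^i|-1\ge r_{J_i}-1 .
\]
The right-hand side tends to infinity with $i$, which proves the first assertion of Theorem~\ref{blowup}. Under Definition~\ref{def-robust}(ii), the continuous functions $u^n(c^n(\cdot),0)$ would converge uniformly on $[0,1]$, and so be uniformly bounded. This proves the second assertion.\qed

\section{Solutions to SPDEs as Markov Processes}\label{sec-markov}

\subsection{Random Drivers}

Chevyrev and Friz \cite[Section~4]{CF19} show that the canonical lift of an $\R^e$-valued c\`adl\`ag semimartingale $L$ is almost surely a Marcus-like $p$-rough path for every $p\in(2,3)$. We fix such a $p$ and write $\mathbf L\in\mathscr D^p$ for the left-continuous version of this lift.

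\begin{theorem}\label{random}
For every semimartingale $L$, and so for every L\'evy process, we have $\mathbf L\in\mathscr Q^p$ almost surely. Fractional Brownian motion with Hurst parameter $\mathsf H\ge1/2$ almost surely satisfies \eqref{Q}. If $\mathsf H<1/2$, then almost surely none of its rough path lifts does.
\end{theorem}

\begin{proof}
By L\'evy's modulus of continuity, Brownian motion has finite $\phi_*$-variation on compact intervals. This property survives non-decreasing time changes and passage to left limits. By Monroe's theorem \cite{Mon78}, every real semimartingale has the law of a time-changed Brownian motion. Hence each coordinate of $L$ has finite $\phi_*$-variation. So does $L$, since $\phi_*(2x)\le C\phi_*(x)$, and Lemma~\ref{lem-Q} applies. It also applies for $\mathsf H>1/2$, where the $2$-variation is finite.

Let $\mathsf H<1/2$, and choose an integer $M\ge2$ with $M^{1/2-\mathsf H}\ge2^{\mathsf H}$. For $i\ge1$, divide $[2^{-i}T,2^{1-i}T]$ into $M^i$ equal parts. Let $\Sigma_i$ be the sum of the absolute increments of one coordinate over these parts. Then $\E\Sigma_i$ is a constant multiple of $M^i(2M)^{-i\mathsf H}\ge M^{i/2}$.

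For jointly Gaussian standard variables with correlation $\rho$, the covariance of the absolute values is at most $\rho^2$. The correlations of fractional Gaussian noise are square summable, so $\operatorname{Var}\Sigma_i\le CM^{-i}(\E\Sigma_i)^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\Sigma_i\ge\frac12\E\Sigma_i$ for all large $i$. The first $i+1$ blocks contain at most $2M^{i+1}$ intervals. Hence the decreasing sequence of all division points violates \eqref{Q}, already at the first level.
\end{proof}

For a semimartingale $L$, Theorem~\ref{main} thus defines a pathwise solution $u^L(s;t,\xi)$ of the SPDE \eqref{RPDE}. The exceptional null set does not depend on the coefficients or on the terminal function.

\subsection{The Markov Property}

We follow the argument of \cite[Section~5]{BFS26}. Equip $\BUC$ with the Borel $\sigma$-algebra $\mathcal B$ of locally uniform convergence, which is generated by the evaluations. Let $\mathcal F^L_{s,t}$ be the completed $\sigma$-algebra of the increments of $L$ on $[s,t]$.

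\begin{theorem}
Let $L$ be any L\'evy process, and let the coefficients be as in Theorem~\ref{main}. Then $U_t=u^L(T-t;T,\xi)$, $t\in[0,T]$, is a Markov process on $(\BUC,\mathcal B)$ for the filtration $(\mathcal F^L_{T-t,T})$. Its transition operators are
\[
 P_{s,t}\Xi(\zeta)=\E\bigl[\Xi\bigl(u^L(T-t;T-s,\zeta)\bigr)\bigr].
\]
\end{theorem}

\begin{proof}
Consider drivers on $[s,t]$ which satisfy \eqref{Q} and have $p$-variation at most $R$, and terminal functions with $\|\zeta\|_\infty\le R$. For such drivers, Skorokhod $J_1$ convergence implies convergence as in Definition~\ref{def-conv}: after the time changes, insert the same fictitious intervals for all paths. By Theorem~\ref{main}c), $u(s;t,\zeta)(x)$ is jointly continuous on this set, for the $J_1$ topology and locally uniform convergence. Both topologies are separable and metrisable, and their Borel $\sigma$-algebras are generated by the evaluations. Letting $R\to\infty$ gives joint measurability in the driver and $\zeta$.

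The lift of $L$ on $[s,t]$ is $\mathcal F^L_{s,t}$-measurable, since its area is a limit in probability of Riemann sums. Hence $u^L(s;t,\zeta)$ is $\mathcal F^L_{s,t}\otimes\mathcal B$-measurable. The flow property gives $U_t=u^L(T-t;T-s,U_s)$ for $s\le t$. Here $U_s$ is measurable with respect to $\mathcal F^L_{T-s,T}$, which is independent of $\mathcal F^L_{T-t,T-s}$. Therefore $\E[\Xi(U_t)\mid\mathcal F^L_{T-s,T}]=P_{s,t}\Xi(U_s)$ for every bounded measurable $\Xi$.
\end{proof}

\section*{Notation}
\begin{itemize}
\item $\mathscr D^p$: rough paths with Marcus jumps; $\mathscr Q^p$: those satisfying \eqref{Q}.
\item $(c,\bw)$: a parametrisation of $\bW$; $\tau(t)=\min c^{-1}(t)$; $v$: the Marcus extension of $u$.
\item $\Psi_{s,r}$: the flow of $-h$; $\eta$: its distance from the identity; $F^\psi$: the transformed generator.
\item $\Phi_j$: the flow from $t_j$ to $t_{j-1}$; $\cK_j$: the three discs of Section~\ref{ss-steer}.
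\item $\cE_j$, $\cY_J$, $\cA_J$: the backward operators and the set of recorded values in Section~\ref{ss-embed}.
\end{itemize}

\end{document}
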